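\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Steady Ricci solitons with one compact split limit]{Steady gradient Ricci solitons with one compact split limit flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53E20; Secondary: 53C20, 53C25}
\keywords{Steady gradient Ricci soliton, Ricci flow, split limit flow, Bryant soliton}

\begin{abstract}
We give a short proof of a theorem of Zhao and Zhu: a $\kappa$-noncollapsed steady gradient Ricci soliton $(M^n,g)$ $(n\ge4)$ with $\Rm\ge0$ is the Bryant soliton up to scaling, once its rescaled flows converge to a shrinking quotient cylinder along a single sequence of points. The proof follows the curvature pinching of the level sets of the potential, and needs no structure theory of ancient $\kappa$-solutions. When $\Rm\ge0$ only outside a compact set, we show by the same preliminary estimates and Perelman's entropy formula that if one split limit flow is compact, then all of them are compact and Einstein.
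\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g;f)$ $(n\ge4)$ denotes a complete, connected, noncompact steady gradient Ricci soliton, $\Ric=\nabla^2f$, which is not Ricci flat. Its scalar curvature $R$ is then positive \cite{Ch}. If $\phi_t$ is the flow of $-\nabla f$, then $g(t)=\phi_t^*g$ solves the Ricci flow. Given points $p_i\to\infty$, put
\begin{align}\label{rescale}
g_{p_i}(t)=R(p_i)\,g\big(R(p_i)^{-1}t\big).
\end{align}
We say that $(N,h(t))$ is a \emph{split limit flow} if, for some such sequence, $(M,g_{p_i}(t);p_i)$ converges in the Cheeger--Gromov sense to
\begin{align}\label{split}
(N\times\RR,\ h(t)+ds^2),\quad t\in(-\infty,0].
\end{align}
When $(N,h(t))$ is a shrinking round $S^{n-1}/\Gamma$, the flow \eqref{split} is a \emph{shrinking quotient cylinder}.

Our main purpose is to give a simple proof of the following result of Zhao and Zhu \cite[Theorem 1.1]{ZZ2}.

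\begin{theo}\label{bryant}
Let $(M^n,g)$ $(n\ge4)$ be $\kappa$-noncollapsed with curvature operator $\Rm\ge0$. If $(M,g_{p_i}(t);p_i)$ converges to a shrinking quotient cylinder for one sequence $p_i\to\infty$, then $(M,g)$ is the Bryant soliton up to scaling.
\end{theo}

Brendle \cite{Br} proved the uniqueness of the Bryant soliton among positively curved solitons that are cylindrical along \emph{every} sequence; see also Deng--Zhu \cite{DZ1,DZ2}. Recently Chan--Lai \cite{CL} removed the curvature assumption from Brendle's theorem. The case where a tangent flow at infinity or an asymptotic shrinker is a cylinder is studied in \cite{BCDMZ,He,CL}. The content of Theorem \ref{bryant} is the passage from one arbitrary sequence to all sequences. After that passage we conclude by Brendle's theorem, as in \cite{ZZ2}.

The same preliminary estimates allow us to treat any compact factor $N$.

\begin{theo}\label{einstein}
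Let $(M^n,g)$ $(n\ge4)$ be $\kappa$-noncollapsed with $\Rm\ge0$ outside a compact set $K$. Suppose that one split limit flow is compact. Then $fR\to\frac{n-1}2$ at infinity, and every sequence of points going to infinity has a subsequence with a compact split limit flow $(N',h'(t))$ such that
\[
\Ric_{h'(t)}=\frac{h'(t)}{n-1-2t}.
\]
\end{theo}

A compact ancient solution has \emph{type I} if $|t|R$ is bounded on it, and \emph{type II} otherwise. Thus we recover the other two results of \cite{ZZ2} (Theorem 1.2 and Corollary 1.3 there) and their strengthening in \cite{ZZ3}, without the assumption $\Ric>0$ on $M\setminus K$ made in those papers.

\begin{cor}\label{alternative}
Let $(M^n,g)$ $(n\ge4)$ be $\kappa$-noncollapsed with $\Rm\ge0$ outside a compact set. If some split limit flow is noncompact, then none is compact. Moreover, no compact split limit flow has type II.
\end{cor}

The proof in \cite{ZZ2} follows the diameter of the split limit flows. It relies on a version of Perelman's compactness theorem, on diameter estimates for level sets and for type II solutions, all from \cite{ZZ1}, and on the classification of type I solutions. Our proof of Theorem \ref{bryant} uses none of these, because of two observations. First, the curvature bound needed for compactness propagates outward from a single neck by Shi's estimate (Lemma \ref{doubling}). Second, roundness propagates inward: at the last level before a given neck where the pinching ratio equals a fixed $\delta_0<1$, the limit flow is $\delta_0$-pinched throughout its past, and so is round by \cite{BHS}. The device of taking a limit at a threshold level comes from \cite{ZZ1,ZZ2}.

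For Theorem \ref{einstein} we produce a shrinking soliton from a monotone quantity, as Zhao and Zhu do in \cite{ZZ3}. In place of their estimates for $\mathcal L$-geodesics we use the conjugate heat kernel, which the potential controls directly (Lemma \ref{kernel}). Heat kernels and a continuity argument in the scale were applied to $4$-dimensional steady solitons in \cite{BCDMZ}.

Section 2 contains three lemmas on the level sets of $f$. The theorems are proved in Section 3. The proof of Theorem \ref{bryant} does not depend on Subsection 3.1.

\section{Preliminaries}

In this section $(M,g;f)$ is as in Theorem \ref{einstein}, which covers the case of Theorem \ref{bryant}. We fix a sequence $p_i\to\infty$ with a compact split limit flow $(N,h(t))$, and pass to subsequences freely. Write $X=\nabla f$ and $\Sigma_r=\{f=r\}$. After scaling $g$, we have the standard identities
\begin{align}\label{identities}
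R+|X|^2=1,\qquad \nabla R=-2\Ric(X),\qquad \Delta R+XR=-2|\Ric|^2.
\end{align}
Hence the function $F(x,t)=f(\phi_t(x))+t$ satisfies, with respect to $g(t)$,
\begin{align}\label{F}
\partial_tF=R=\Delta F,\qquad \nabla^2F=\Ric,\qquad |\nabla F|^2=1-R.
\end{align}
We use Shi's local estimates and Hamilton's compactness theorem in their usual form (see \cite{CLN}). We also use that a complete noncompact steady gradient soliton which is not Ricci flat has exactly one end \cite[Theorem 4.2]{MW}.

\subsection{Decay of the curvature}

The first lemma is essentially known; compare \cite[Lemma 2.2]{ZZ1}, \cite[Lemma 4.8]{CMZ} and \cite[Lemma 2.2]{CL}.

\begin{lem}\label{proper}
The function $f$ is proper and bounded below. There is $r_0$ such that $\Rm\ge0$ and $R\le\frac12$ on $\{f\ge r_0\}$, and $\Sigma_r$ is connected for $r\ge r_0$. The continuous function
\[
Q(r)=\max_{\Sigma_r}R,\quad r\ge r_0,
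\]
is nonincreasing and tends to $0$. For each $s$, the level set $\{f=f(p_i)+sR(p_i)^{-1/2}\}$ converges to the slice $N\times\{s\}$ of \eqref{split} at $t=0$.
\end{lem}

\begin{proof}
Let $\lambda_i=R(p_i)\to\lambda\in[0,1]$ and $z_i=\lambda_i^{1/2}(f-f(p_i))$. In the metric $\lambda_ig$ we have $|\nabla z_i|^2=1-R_g$ and $\nabla^2z_i=\lambda_i^{1/2}\Ric$. So $z_i$ converges smoothly to a function $z$ on $N\times\RR$ with $\nabla^2z=\lambda^{1/2}\Ric$. Integrating $\Delta_Nz=\lambda^{1/2}R_{h(0)}$ over a slice gives $\lambda=0$. Thus $z$ is constant on the slices and $|\nabla z|=1$, so we may take $z=s$. It follows that a compact component $S_i$ of $\Sigma_{f(p_i)}$ converges to $N\times\{0\}$, and $\max_{S_i}R\to0$.

Fix $i$ with $\max_{S_i}R<\min\{\frac12,\inf_KR\}$. Since $XR=-2\Ric(X,X)\le0$ outside $K$, the forward integral curves of $X$ from $S_i$ never meet $K$. Along them $R$ is nonincreasing and $|X|^2\ge\frac12$. The flow of $X/|X|^2$, which increases $f$ at unit rate, therefore embeds $S_i\times[0,\infty)$ properly in $M$. Its image is an end of $M$, so the complement of the image is bounded. Hence $f$ is proper and bounded below, its high levels are the images of $S_i$ under the flow, and $Q$ is nonincreasing. In particular $S_j=\Sigma_{f(p_j)}$ for large $j$, so $Q\to0$. The last assertion follows from $z_j\to s$ and the connectedness of the levels.
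\end{proof}

From now on we normalize $\min f=f(o)=0$. Following the integral curves of $X$, we see that
\begin{align}\label{distance}
f\le d(o,\cdot)\le\sqrt2f+C.
\end{align}
The next lemma replaces Perelman's compactness theorem.

\begin{lem}\label{doubling}
There is $\eta>0$ such that, for all large $r$,
\[
r-\frac{\eta}{Q(r)}\ge r_0\quad\text{and}\quad Q\Big(r-\frac{\eta}{Q(r)}\Big)\le4Q(r).
\]
In particular, $rQ(r)\ge\eta$.
\end{lem}

\begin{proof}
Let $a\ge r_0$ and $f(x)\ge a+Q(a)^{-1/2}$. For $t\le0$, the map $\phi_t$ sends $B_g(x,Q(a)^{-1/2})$ into $\{f\ge a\}$. So $|\Rm_{g(t)}|\le C(n)Q(a)$ on this ball for all $t\le0$. Shi's estimate and \eqref{identities} give $|XR|(x)\le C(n)Q(a)^2$. Integrating along $X/|X|^2$, we find $L=L(n)$ such that
\begin{align}\label{lipschitz}
Q\ \text{ is }\ LQ(a)^2\text{-Lipschitz on }\ [a+Q(a)^{-1/2},\infty).
\end{align}

Take $a_0=f(p_i)$, and choose $a_0<a_1<\cdots$ with $q_k:=Q(a_k)=2^{-k}Q(a_0)$. The curvature of \eqref{split} does not depend on $s$, so Lemma \ref{proper} shows that $Q(a_0+R(p_i)^{-1/2})/Q(a_0)\to1$ as $i\to\infty$. We can thus fix $i$ so that $q_0\le(8L)^{-2}$ and $a_1-a_0\ge R(p_i)^{-1/2}\ge q_0^{-1/2}$.

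If $a_{k+1}-a_k\ge q_k^{-1/2}$, then \eqref{lipschitz} with $a=a_k$ yields
\[
a_{k+2}-a_{k+1}\ge\frac{q_{k+1}-q_{k+2}}{Lq_k^2}=\frac1{8Lq_{k+1}}\ge q_{k+1}^{-1/2}.
\]
By induction, $a_{k+1}-a_k\ge(8Lq_k)^{-1}$ for all $k\ge1$. Put $\eta=(32L)^{-1}$. For $r\in[a_{k+1},a_{k+2}]$ with $k\ge1$, we have $q_k\le4Q(r)$, and hence $r-\eta/Q(r)\ge a_k$. The lemma follows.
\end{proof}

\subsection{Limits of the level sets}

As in \cite{DZ1,BCDMZ}, the rescaled potential splits the limit flow. What matters for us is that the past of the limit is described by the levels lying farther out.

\begin{lem}\label{limit}
Let $x_i\to\infty$ and $r_i=f(x_i)$. Suppose that $0<\lambda_i\to0$ and that, for some constants $C,T>0$,
\begin{align}\label{bound}
R\le C\lambda_i\quad\text{on }\{f\ge r_i-T/\lambda_i\}.
\end{align}
Then the flows $g_i(t)=\lambda_ig(t/\lambda_i)$, $t<T$, based at $x_i$, subconverge to a complete flow $(N'\times\RR,h'(t)+ds^2)$ with $\Rm\ge0$, and $\lambda_i^{1/2}(f-r_i)\to s$. Whenever $t_i\to t<T$,
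\begin{align}\label{levels}
(\Sigma_{r_i-t_i/\lambda_i},\ \lambda_ig)\longrightarrow(N',h'(t))
\end{align}
smoothly in the pointed sense, and globally if $N'$ is compact.
\end{lem}

By Lemma \ref{doubling}, the choice $\lambda_i=Q(r_i)$ always satisfies \eqref{bound}.

\begin{proof}
For large $i$ the set in \eqref{bound} lies in $\{f>r_0\}$, because $R$ has a positive lower bound on $\{f\le r_0\}$. Fix $D>0$ and $T'\in(0,T)$. On $B_{g_i(0)}(x_i,D)\times(-\infty,T']$ we have, for large $i$,
\[
f\circ\phi_{t/\lambda_i}\ge r_i-D\lambda_i^{-1/2}-T'/\lambda_i\ge r_i-T/\lambda_i.
\]
So the curvature operator of $g_i(t)$ is nonnegative there, and bounded independently of $D$ and $T'$. Noncollapsing bounds the injectivity radius at $x_i$ from below, and Hamilton's theorem gives a complete limit flow.

Put $z_i=\lambda_i^{1/2}(F(\cdot,t/\lambda_i)-r_i)$. Then $z_i(x_i,0)=0$, and in the metric $g_i(t)$ the identities \eqref{F} read
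\[
\partial_tz_i=\lambda_i^{1/2}R_{g_i},\qquad\nabla^2z_i=\lambda_i^{1/2}\Ric_{g_i},\qquad|\nabla z_i|^2=1-\lambda_iR_{g_i}.
\]
Hence $z_i$ subconverges smoothly to a time-independent function $s$ whose gradient is parallel and of unit length at each time. Since $\partial_t\nabla s=2\Ric(\nabla s)=0$, the whole flow splits, with $N'=\{s=0\}$. Finally, $\phi_{t/\lambda_i}$ is an isometry from $(\{z_i(\cdot,t)=0\},g_i(t))$ onto $(\Sigma_{r_i-t/\lambda_i},\lambda_ig)$, which gives \eqref{levels}. If $N'$ is compact, the convergence is global because the levels are connected.
\end{proof}

\subsection{Known rigidity results}

The following two theorems are used for Theorem \ref{bryant}. The first is a special case of \cite[Theorems 1 and 2]{BHS}; the pinching conditions there follow from Berger's inequality $|R_{1234}|\le\frac23(\max\sec-\min\sec)$.

\begin{theo}[Brendle--Huisken--Sinestrari]\label{BHS}
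A compact ancient Ricci flow of dimension at least $3$ with $\min\sec\ge\frac12\max\sec\ge0$ at each time has constant sectional curvature at each time.
\end{theo}

\begin{theo}[{\cite[Theorem 1.2]{Br}}]\label{Brendle}
A steady gradient Ricci soliton of dimension $n\ge4$ with positive sectional curvature is the Bryant soliton up to scaling, provided that:

{\rm(i)} $R\,d(o,\cdot)$ lies between two positive constants near infinity;

{\rm(ii)} whenever $x_i\to\infty$ and $R(x_i)/\lambda_i\to\frac{n-1}2$, the flows $(M,\lambda_ig(t/\lambda_i);x_i)$, $t\in(0,1)$, converge to $(S^{n-1}\times\RR,\ (n-2)(2-2t)g_{S^{n-1}}+ds^2)$.
\end{theo}

The next fact is used only for Theorem \ref{einstein}.

\begin{theo}\label{shrinker}
A compact gradient shrinking Ricci soliton with $\Rm\ge0$ has constant potential, and so is Einstein.
\end{theo}

Indeed, it generates a noncollapsed ancient solution of type I with $\Rm\ge0$, and such a solution is locally symmetric \cite{Ni,LR}. The potential then has constant Laplacian on a compact manifold.

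\section{Proofs of the main results}

We keep the notation of Section 2 and write $\rho_i=f(p_i)$.

\subsection{Proof of Theorem \ref{einstein}}

By \eqref{identities}, $(\Delta+X)f=1$ and $(\Delta+X)R^{-1}\ge2|\Ric|^2/R^2\ge\frac2n$. So the maximum of $R^{-1}-\frac2nf$ over $\{f\le r\}$ is attained on $\Sigma_r$. This function is positive at $o$, whence $\min_{\Sigma_r}R\le\frac n{2r}$. By the strong maximum principle, $R_{h(0)}>0$ on $N$. Lemma \ref{proper} then shows that the values of $R$ on $\Sigma_{\rho_i}$ are uniformly comparable. Together with Lemma \ref{doubling}, this gives
\begin{align}\label{scale}
C^{-1}\le\rho_iR(p_i)\le\rho_iQ(\rho_i)\le C.
\end{align}

The flow $g(t)$ has bounded curvature. Let $u(x,t)$, $t<0$, be its conjugate heat kernel based at $(o,0)$. Thus $(-\partial_t-\Delta+R)u=0$ and $\int_Mu\,dV_t=1$.

\begin{lem}\label{kernel}
There is $A>0$ such that, for every $t<0$, at least half of the mass of $u\,dV_t$ lies in $\{|F(\cdot,t)|\le A\sqrt{|t|}\}$. Moreover,
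\begin{align}\label{finite}
\int_{-\infty}^{-1}2|t|\int_M\Big|\Ric-\nabla^2\log u-\frac{g(t)}{2|t|}\Big|^2u\,dV_t\,dt<\infty.
\end{align}
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$. For $\tau>0$, the function $\psi=\chi(F/(A\sqrt\tau))$ has compact support in $M\times[-\tau,0]$, and $\psi(o,0)=1$. By \eqref{F},
\[
\frac d{dt}\int_M\psi u\,dV_t=\int_M(\partial_t\psi-\Delta\psi)u\,dV_t\le\frac{\sup|\chi''|}{A^2\tau}.
\]
Integrating over $[-\tau,0]$ proves the first assertion, with $A^2=2\sup|\chi''|$.

By Perelman's entropy formula \cite{P} (see \cite{CTY,HN} for complete flows of bounded curvature), the function of $t$ integrated in \eqref{finite} is the derivative of
\[
\mathcal W(t)=\int_M\Big(|t|\big(|\nabla\log u|^2+R\big)-\log\big((4\pi|t|)^{n/2}u\big)-n\Big)u\,dV_t.
\]
It is enough to bound $\mathcal W$ from below at the times $t_i=-8\rho_i$. Since $R>0$, this will follow from
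\begin{align}\label{sup}
u(\cdot,t_i)\le C\rho_i^{-n/2}\quad\text{on }M.
\end{align}

By \eqref{F}, the function $w=e^{F/2-t/4}$ satisfies $(-\partial_t-\Delta+R)w=\frac14Rw\ge0$. On compact subintervals of $(-\infty,-1]$, $u$ is bounded, while $w\to\infty$ at spatial infinity. The maximum principle gives $u\le Cw$ for all $t\le-1$. Thus $u(y,t_i)\le Ce^{-\rho_i}$ if $f(\phi_{t_i}(y))\le2\rho_i$.

If $f(\phi_{t_i}(y))>2\rho_i$, then $f\circ\phi_t\ge\rho_i$ on $B_{g(t_i)}(y,\sqrt{\rho_i})\times[t_i,t_i+\rho_i/2]$, and $|\Rm|\le C/\rho_i$ there by \eqref{scale}. By noncollapsing, this region has bounded geometry at scale $\sqrt{\rho_i}$. Since $u$ has mass one at each time, the parabolic mean value inequality gives $u(y,t_i)\le C\rho_i^{-n/2}$. This proves \eqref{sup}.
\end{proof}

\begin{lem}\label{compact}
Let $x_i\to\infty$ and $r_i=f(x_i)$, and suppose that $r_iQ(r_i)$ is bounded. Then Lemma \ref{limit} applies with $\lambda_i=1/r_i$ and some $T\in(0,1)$. If the resulting $N'$ is compact, then
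\begin{align}\label{Einstein}
\Ric_{h'(t)}=\frac{h'(t)}{2(1-t)},\quad t\le0.
\end{align}
\end{lem}

\begin{proof}
Condition \eqref{bound} follows from Lemma \ref{doubling}. Since $g_i(t)=r_i^{-1}\phi_{r_i}^*g(r_i(t-1))$, the functions
\[
u_i(x,t)=r_i^{n/2}u\big(\phi_{r_i}(x),r_i(t-1)\big),\quad t<1,
\]
are positive solutions of the conjugate heat equation of $g_i(t)$ with mass one. By interior parabolic estimates, they subconverge smoothly for $t<T$ to a solution $u_\infty\ge0$ on $N'\times\RR$.

We have $F(\phi_{r_i}(x),-r_i)=f(x)-r_i$. So by Lemma \ref{kernel}, half of the mass of $u_i(\cdot,0)$ lies in $\{|f-r_i|\le A\sqrt{r_i}\}$. This set is within $g_i(0)$-distance $\sqrt2A$ of $\Sigma_{r_i}$, whose diameter stays bounded because $N'$ is compact. Hence $u_\infty(\cdot,0)\not\equiv0$, and $u_\infty>0$ for $t<0$.

By scale invariance,
\[
\int_{-\infty}^02(1-t)\int_M\Big|\Ric_{g_i}-\nabla^2\log u_i-\frac{g_i}{2(1-t)}\Big|^2u_i\,dV_{g_i(t)}\,dt
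\]
is the part of \eqref{finite} with $t\le-r_i$, and so tends to $0$. Therefore
\[
\Ric-\nabla^2\log u_\infty=\frac{h'(t)+ds^2}{2(1-t)},\quad t<0.
\]
Restricting to the totally geodesic slice $N'\times\{0\}$, we see that $(N',h'(t))$ is a gradient shrinking soliton. Now Theorem \ref{shrinker} gives \eqref{Einstein}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{einstein}]
Consider the continuous function
\[
E(r)=\max_{\Sigma_r}\,|2r\Ric-g+df\otimes df|,\quad r\ge r_0.
\]
In the setting of Lemma \ref{compact}, the norm appearing in $E(r_i)$ converges to $|2\Ric_{h'(0)}-h'(0)|$. So $E(r_i)\to0$ along the chosen subsequence whenever $N'$ is compact. By \eqref{scale} and Lemma \ref{proper}, this applies to $x_i=p_i$. Thus $\liminf_{r\to\infty}E(r)=0$.

It also applies to any sequence $r_i\to\infty$ with $E(r_i)\le\frac12$. Indeed, $r_iQ(r_i)$ is then bounded and $\Ric_{h'(0)}\ge\frac14h'(0)$, so $N'$ is compact by Myers' theorem. In particular, $E(r)\ne\frac12$ for large $r$. By continuity $E(r)<\frac12$ for large $r$, and the same argument now gives $E(r)\to0$.

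Taking traces, we get $fR\to\frac{n-1}2$. For any $x_i\to\infty$, Lemma \ref{compact} yields a compact limit factor satisfying \eqref{Einstein}. Passing from the scale $1/f(x_i)$ to the scale $R(x_i)$ completes the proof.
\end{proof}

\subsection{Proofs of Corollary \ref{alternative} and Theorem \ref{bryant}}

\begin{proof}[Proof of Corollary \ref{alternative}]
Suppose that one split limit flow is compact. Then every limit \eqref{split} is isometric to a product $N'\times\RR$ as in Theorem \ref{einstein}. This splitting is unique, since the line is the kernel of $\Ric$. So every split limit flow is compact with $R=\frac{n-1}{n-1-2t}$, and has type I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bryant}]
\emph{Step 1: $\Rm>0$ on $M$.} We first compute at $p_i$ as in \cite[Proposition 2.1]{Br}. By Lemma \ref{proper}, the direction of $X$ converges to the axis of the cylinder. Also $|\nabla R|=o(R^{3/2})$ and $\Delta R=o(R^2)$ at $p_i$. So for unit vectors $e\perp X$ at $p_i$, the convergence and \eqref{identities} give
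\begin{align*}
\Ric(e,e)&=\frac{1+o(1)}{n-1}R,\qquad\Ric(X,e)=o(R^{3/2}),\\
\Ric(X,X)&=\tfrac12\Delta R+|\Ric|^2=\frac{1+o(1)}{n-1}R^2.
\end{align*}
Hence $\Ric>0$ at $p_i$ for large $i$.

By Hamilton's strong maximum principle \cite[Section 8]{Ha}, the image of $\Rm$ is a parallel bundle of Lie subalgebras. In suitable orthonormal frames at the points $p_i$, it is therefore a fixed subalgebra $\mathfrak h\subset\mathfrak{so}(n)$. A subsequence of the rescaled frames converges. So $\mathfrak h$ contains the image of the curvature operator of the cylinder, which is a standard $\mathfrak{so}(n-1)$. The latter acts irreducibly on its complement $\RR^{n-1}$ in $\mathfrak{so}(n)$, so $\mathfrak h$ is $\mathfrak{so}(n-1)$ or $\mathfrak{so}(n)$. In the first case $\Ric$ would have a null vector at every point. Thus $\Rm>0$.

Now $f$ is proper and strictly convex. So each $\Sigma_r$ $(r>0)$ is diffeomorphic to $S^{n-1}$, and has positive sectional curvature by the Gauss equation.

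\medskip
\emph{Step 2: the level sets become round.} We claim that the continuous function
\[
\delta(r)=\frac{\min\sec(\Sigma_r)}{\max\sec(\Sigma_r)}
\]
tends to $1$ as $r\to\infty$. Here the extrema are taken over all points and all tangent planes of $\Sigma_r$.

By Lemma \ref{proper}, $Q(\rho_i)/R(p_i)\to1$. So the limit in Lemma \ref{limit} with $x_i=p_i$ and $\lambda_i=Q(\rho_i)$ is the given quotient cylinder. By \eqref{levels}, for each $\tau\ge0$,
\begin{align}\label{neck}
\min\big\{\delta(r):\ \rho_i\le r\le\rho_i+\tau/Q(\rho_i)\big\}\to1.
\end{align}

Suppose that the claim fails, and fix $\delta_0\in(\frac12,1)$ larger than $\liminf_{r\to\infty}\delta(r)$. For large $i$, let $r_i$ be the largest $r\le\rho_i$ with $\delta(r)\le\delta_0$. Then $r_i\to\infty$, $\delta(r_i)=\delta_0$, and $\delta\ge\delta_0$ on $[r_i,\rho_i]$. Since $Q$ is nonincreasing,
\[
r_i\le r_i+\tau/Q(r_i)\le\rho_i+\tau/Q(\rho_i).
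\]
In view of \eqref{neck}, for each $\tau\ge0$ we obtain
\begin{align}\label{past}
\delta\big(r_i+\tau/Q(r_i)\big)\ge\delta_0\quad\text{for all large }i.
\end{align}

Choose $x_i\in\Sigma_{r_i}$ with $R(x_i)=Q(r_i)$, and apply Lemma \ref{limit} with $\lambda_i=Q(r_i)$. By \eqref{levels} and \eqref{past}, the limit $(N',h'(t))$ satisfies $\inf\sec\ge\delta_0\sup\sec$ for every $t\le0$. Its scalar curvature at the base point is $1$ when $t=0$, so $N'$ is compact by Myers' theorem. By Theorem \ref{BHS}, $h'(0)$ has constant positive curvature. Then \eqref{levels} gives $\delta(r_i)\to1$, which contradicts $\delta(r_i)=\delta_0$. The claim is proved.

\medskip
\emph{Step 3: Brendle's conditions.} Let $x_i\to\infty$ be arbitrary and $r_i=f(x_i)$. Apply Lemma \ref{limit} with $\lambda_i=Q(r_i)$ at a maximum point of $R$ on $\Sigma_{r_i}$. By Step 2, $(N',h'(0))$ has constant positive curvature. It is thus compact, and is the global limit of the spheres $\Sigma_{r_i}\ni x_i$. Hence $(M,R(x)g;x)$ converges to the round $S^{n-1}\times\RR$ as $x\to\infty$. It follows from \eqref{identities} that
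\[
X(R^{-1})=\frac{\Delta R+2|\Ric|^2}{R^2}\to\frac2{n-1},\qquad Xf\to1.
\]
Integrating along $X$ from $\Sigma_{r_0}$, as in \cite{Br,DZ2}, we get $fR\to\frac{n-1}2$. By \eqref{distance}, condition (i) of Theorem \ref{Brendle} holds.

If $R(x_i)/\lambda_i\to\frac{n-1}2$, then $\lambda_ir_i\to1$, and \eqref{bound} holds for every $T\in(0,1)$. By Step 2 and \eqref{levels}, each subsequential limit $(N',h'(t))$, $t<1$, is a round sphere. Its scalar curvature is
\[
\lim_{i\to\infty}\frac{n-1}{2\lambda_i(r_i-t/\lambda_i)}=\frac{n-1}{2(1-t)}.
\]
This is condition (ii). Therefore $(M,g)$ is the Bryant soliton up to scaling.
\end{proof}

\begin{rem}
Theorem \ref{bryant} remains true without the noncollapsing assumption. We used that assumption only for the injectivity radius in Lemma \ref{limit}. In Steps 2 and 3 the lemma is applied on levels with $\delta\ge\frac12$, at scales comparable to $Q$. Such a level is simply connected and has $\sec\le CQ$. By Klingenberg's estimate, its intrinsic balls of radius $Q^{-1/2}$ have volume at least $cQ^{-(n-1)/2}$. Since $|X|^2\ge\frac12$ and $\operatorname{div}X=R>0$, flowing such a ball along $X$ for time $Q^{-1/2}$ sweeps out a volume at least $c'Q^{-n/2}$, inside an ambient ball of radius $2Q^{-1/2}$. With the curvature bound, this gives the required injectivity radius bound.
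\end{rem}

\end{document}
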